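\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\diamond}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\C}{\mathcal C}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}

\title{Finite qualgebras classify knotted $3$-valent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We determine how much of a knotted $3$-valent graph is seen by finite qualgebras. Their counting invariants classify unoriented graphs up to mirroring split components. When every split component has a vertex, their $2$-cocycle invariants classify unoriented graphs up to isotopy. For well-oriented graphs completeness fails, and we give three moves which account exactly for the failure of the counting invariants. Circle components are allowed. In particular, finite quandle colorings classify links up to reversed mirror images of split components, as had been conjectured. The geometric input is X.Xu's recent profinite rigidity theorem for hyperbolic $3$-manifolds.
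\end{abstract}

\section{Introduction}

Recall that an operation~$\lhd$ makes a set~$Q$ a \textit{quandle} if the maps $x\mapsto x\lhd y$ are bijective, $x\lhd x=x$, and $(x\lhd y)\lhd z=(x\lhd z)\lhd(y\lhd z)$. These conditions encode the Reidemeister moves for knots. To treat knotted $3$-valent graphs, V.Lebed \cite{Le} added a second operation~$\op$, with one axiom for each further move:
\begin{align*}
&\text{RIV} & x\lhd(y\op z)&=(x\lhd y)\lhd z,\\
&\text{RV} & x\op y&=y\op(x\lhd y),\\
&\text{RVI} & (x\op y)\lhd z&=(x\lhd z)\op(y\lhd z).
\end{align*}
The result is a \textit{qualgebra}; the basic example is a group with $x\lhd y=y^{-1}xy$ and $x\op y=xy$. The main results of \cite{Le} concern \textit{well-oriented} graphs, i.e., those without sources or sinks. The number of $Q$-colorings of a diagram is an isotopy invariant (the \textit{counting invariant}), and each qualgebra $2$-cocycle refines it to a \textit{weight invariant}. Every graph can be well-oriented, so one also gets invariants of unoriented graphs. They are used in \cite{Le} to separate two $\Theta$-curves and two cuff graphs.

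Our aim is to show that these invariants are \textbf{complete}. The graphs below may be disconnected, and may have \textit{circles}, that is, components without vertices.

\begin{theorem}\label{T:un}
Let $\Gamma$ and $\Gamma'$ be unoriented knotted $3$-valent graphs. Sum each invariant over all well-orientations.
\begin{enumerate}[label=(\alph*)]
\item The counting invariants of $\Gamma$ and $\Gamma'$ agree for all finite qualgebras if and only if $\Gamma'$ is isotopic to a graph obtained from~$\Gamma$ by mirroring some split components.
\item Suppose that every split component of~$\Gamma$ has a vertex. The weight invariants of $\Gamma$ and $\Gamma'$ agree for all finite qualgebras if and only if $\Gamma$ and $\Gamma'$ are isotopic.
\end{enumerate}
\end{theorem}

The hypothesis in (b) cannot be removed (Example~\ref{E:trefoil}). For~(b) it is enough to use the $\ZZ$-valued cocycles which put no weight on crossings. We call these \textit{vertex cocycles}.

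For a fixed well-orientation the analogous statement is false (Example~\ref{E:necklace}), but one can say precisely what is lost. A \textit{bigon} is a pair of edges with the same initial vertex and the same terminal vertex. It is \textit{trivial} if it bounds a disc whose interior misses the graph. Repeatedly inserting small planar bigons into an oriented arc produces a \textit{string}. Thus a string is a sequence of \textit{beads}, and a bead is a bigon whose two \textit{sides} carry possibly empty strings. Consider the following moves:
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em]
\item replace a split component by its mirror image with all orientations reversed;
\item exchange two consecutive beads of a string;
\item replace a split unknot carrying a single bead by two split unknots, carrying the strings from the two sides of that bead.
\end{enumerate}

\begin{theorem}\label{T:or}
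Let $\Gamma$ and $\Gamma'$ be well-oriented knotted $3$-valent graphs.
\begin{enumerate}[label=(\alph*)]
\item Their counting invariants agree for all finite qualgebras if and only if they are related by isotopies, moves (M1)--(M3), and their inverses.
\item Their weight invariants agree for all vertex cocycles of all finite qualgebras if and only if they are so related, with (M1) applied only to links carrying strings.
\end{enumerate}
If neither graph has a trivial bigon, moves (M2) and (M3) are not needed.
\end{theorem}

Links are the graphs without vertices. For them we obtain the following statement, conjectured for knots by Clark--Elhamdadi--Saito--Yeatman \cite{CESY} and stated as a conjecture for links by J.Darn\'e \cite{Da}.

\begin{corollary}\label{C:links}
Two oriented links have the same number of colorings by every finite quandle if and only if one is obtained from the other, up to isotopy, by taking reversed mirror images of split components.
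\end{corollary}

The case of knots follows from recent work of I.Biswas and S.Singh \cite{BS} together with \cite{Da}. Like \cite{BS}, we rely on X.Xu's preprint \cite{Xu2}; the statement we use is (F1) in Section~\ref{S:links}.

Section~\ref{S:col} reviews earlier work and shows that the three moves preserve the invariants. In Section~\ref{S:model} we build finite qualgebras out of a graph, and use them to recover the profinite completion of the graph group together with its peripheral data. Such data is realized by homeomorphisms for link exteriors in Section~\ref{S:links}, and for graphs in Section~\ref{S:graphs}. The theorems are deduced in Section~\ref{S:class}. Section~\ref{S:further} lists some open questions, and the appendix contains a computation needed only for links.

\section{Colorings: generalities and the bead example}\label{S:col}

All graphs are finite and tame in~$S^3$. Circles are not counted as edges. A graph is \textit{split} if some sphere in its complement separates it. Every graph is uniquely a split union of non-split graphs, its \textit{split components}.

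A vertex of a well-oriented graph is a \textit{zip} (two incoming arcs) or an \textit{unzip} (two outgoing arcs). In both cases we call the two co-oriented arcs its \textit{inputs} and the third arc its \textit{output}. Draw all arcs pointing down. A $Q$-coloring follows the usual quandle rule at crossings, and gives the output of a vertex the color $x\op y$, where $x$ and~$y$ color the left and right inputs. We write $\Col_Q(\Gamma)$ for the set of colorings of a chosen diagram.

A vertex cocycle is a map $\lambda:Q\times Q\to\ZZ$ with
\[
\lambda(x\lhd z,y\lhd z)=\lambda(x,y)=\lambda(y,x\lhd y).
\]
It gives weight $\lambda(x,y)$ to an unzip with input colors $x,y$, and weight $-\lambda(x,y)$ to a zip. A general cocycle $(\chi,\lambda)$ also gives weights $\pm\chi(x,y)$ to crossings; one of its axioms is
\begin{equation}\label{E:RV}
\chi(x,y)=\lambda(y,x\lhd y)-\lambda(x,y).
\end{equation}
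The weight invariant is the sum of $\tau^{\text{total weight}}\in\ZZ[\tau^{\pm1}]$ over all colorings. From now on, ``the same invariants'' means the same for all finite qualgebras.

\subsection*{Completeness: existing approaches}

D.Joyce and S.Matveev \cite{Jo,Ma} showed that the fundamental quandle determines a knot up to reversed mirror image, and R.Fenn and C.Rourke \cite{FR} treated links. The fundamental quandle is usually infinite, and it is much less clear what its finite quotients remember. In 2026, Darn\'e \cite{Da} proved that the finite quandle counts of a link are equivalent to its profinite peripheral system. Biswas and Singh \cite{BS} proved that this system determines a knot up to reversed mirror image. Their proof combines Xu's theorem \cite{Xu2} with the profinite JSJ theory of Wilton--Zalesskii, Wilkes and Xu \cite{WZ2,Wi1,Wi2,Xu1}, and with an integrality argument on the JSJ tori. Section~\ref{S:links} follows the same plan for links, where a new argument is needed if all JSJ pieces are Seifert fibered.

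For graphs, quandle colorings were studied by M.Niebrzydowski \cite{Ni}, and a homology theory of associative qualgebras by Carter--Lebed--Yang \cite{CLY}. We know of no earlier completeness theorem for finite colorings of graphs.

\subsection*{Beads}

A neighborhood of the disc bounded by a trivial bigon exhibits the graph as a smaller graph with a bigon inserted. By induction, every well-oriented graph~$\Gamma$ is obtained from a graph~$\Delta$ without trivial bigons by putting strings on its edges and circles. We fix such a presentation and call~$\Delta$ the \textit{core}. The edges and circles of~$\Delta$, and the sides of all beads, are the \textit{strands}. Each bead sits on one strand. The vertices of~$\Delta$ and the beads are the \textit{relations}. The inputs of a bead are its two sides, and its output is the strand on which it sits. So every relation has two distinct input strands and one output strand.

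By induction on the size of a bead, the colors above and below it coincide. Therefore a coloring of~$\Gamma$ consists of a coloring of~$\Delta$ and a color for each side of each bead, such that the two side colors multiply to the color on which the bead sits. The weights of the two vertices of a bead cancel.

\begin{lemma}\label{L:moves}
Moves (M2) and (M3) preserve all counting and weight invariants. Move (M1) preserves counting invariants. Applied to a link carrying strings, it also preserves the weight invariants of vertex cocycles.
\end{lemma}

\begin{proof}
All invariants are multiplicative under split union. The description above does not involve the order of beads, which settles (M2). On a split unknot with a single bead, the color of the unknot is determined by those of the two sides and imposes no condition on them. This settles (M3). Reflecting a diagram in a horizontal line and reversing all arrows preserves the coloring rules, which settles (M1). Finally, all vertex weights of a link carrying strings cancel.
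\end{proof}

We say that $\Gamma$ is in \textit{normal form} if no split unknot of its core has exactly one bead sitting on it. Move (M3) lowers the number of beads, so finitely many such moves lead to a normal form.

\begin{example}\label{E:necklace}
Let $p$ be the bead with bare sides, and $q$ the bead with $p$ on one side. Unknots carrying the strings $ppqq$ and $pqpq$ have the same weight invariants. They are not even isomorphic as abstract graphs: only in the first is there an edge joining two different double edges.
\end{example}

\begin{example}\label{E:trefoil}
For any coloring of a closed $2$-braid, the crossing weights telescope to zero by~\eqref{E:RV}. So qualgebra $2$-cocycles do not distinguish the trefoil knot from its mirror image.
\end{example}

\subsection*{Matching colorings}

The first part of the next lemma is a standard counting argument; see \cite{DFPR} for groups and \cite{Da} for general algebras.

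\begin{lemma}\label{L:match}
If $\Gamma$ and $\Gamma'$ have the same counting invariants, then there are bijections $\Col_Q(\Gamma)\to\Col_Q(\Gamma')$, natural in the finite qualgebra~$Q$. If their weight invariants for vertex cocycles also agree, the bijections can be chosen to preserve these weights.
\end{lemma}

\begin{proof}
Colorings of~$\Gamma$ are morphisms from the finitely generated qualgebra $U$ presented by its diagram. Let $U_n$ be the quotient of~$U$ by the intersection of all congruences with at most $n$ classes. It is finite, and embeds in a product of qualgebras of size at most~$n$. Define $U'$ and $U'_n$ similarly. By inclusion-exclusion over sub-qualgebras, $U$ and $U'$ have equally many surjections onto each finite qualgebra. So $U'$ surjects onto~$U_n$, necessarily through~$U'_n$, and vice versa. Hence every such surjection induces an isomorphism $U'_n\to U_n$. This in turn induces isomorphisms $U'_k\to U_k$ for $k\le n$. By compactness there is a compatible family of isomorphisms, and it gives the bijections.

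Vertex cocycles of $U_n$ are the functions which are constant on certain classes of pairs. Choose one whose values on these classes are distinct powers of a large integer. Its weight on a coloring of $\Gamma$ or~$\Gamma'$ then determines the weights for all other vertex cocycles. Inclusion-exclusion gives a surjection $U'\to U_n$ with the same weight as $U\to U_n$. So weight-preserving isomorphisms exist for all~$n$, and compactness applies to them.
\end{proof}

Call matched colorings \textit{partners}. We shall use naturality in this form: \textit{given a morphism $Q^+\to Q$ of finite qualgebras, a $Q$-coloring lifts to $Q^+$ if and only if its partner does.} This includes the case of a sub-qualgebra~$Q^+$.

\section{Qualgebras modeled on graph groups}\label{S:model}

\subsection*{Peripheral data}

Let $M$ be the exterior of a well-oriented graph, and $G=\pi_1M$. The boundary of~$M$ consists of a pair of pants $\Pi_v$ for each vertex, an annulus $A_e$ for each edge, and a torus for each circle. Groups of compact $3$-manifolds are residually finite \cite{AFW}. We write $\wh G$ for the profinite completion, and a bar for closure in it.

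Fix a diagram and a base point above it. Each half-edge~$\alpha$ has a Wirtinger meridian $m_\alpha\in G$. At a vertex~$v$, the meridians of the left and right inputs generate the image $G_v$ of $\pi_1\Pi_v$, and their product is the meridian of the output. If $\alpha$ and~$\beta$ are the two halves of an edge, let $t_\alpha=t_\beta^{-1}$ be the loop running on top of the edge from $\alpha$ to~$\beta$. It is the product of the signed meridians of the arcs passing over the edge, and $m_\beta=t_\alpha^{-1}m_\alpha t_\alpha$. For an edge~$e$ we write $m_e,t_e$ for the elements attached to its initial half. For a circle~$c$, a choice of arc similarly gives $m_c,t_c$, which generate the image $P_c$ of the group of its torus.

An edge is \textit{trivial} if its meridian is trivial in~$G$, and \textit{essential} otherwise. By Dehn's lemma, an edge is trivial exactly when some sphere meets the graph in a single point, lying on that edge. If two edges at a vertex are trivial, so is the third. If none is, then $\Pi_v$ is incompressible and $G_v$ is free of rank~$2$.

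\begin{definition}\label{D:per}
A \textit{peripheral isomorphism} from $\Gamma$ to~$\Gamma'$ is a pair $(f,\Phi)$. Here $f$ is an isomorphism of abstract graphs preserving the ordered pair of inputs at each vertex, and $\Phi:\wh G\to\wh{G'}$ is an isomorphism. We require elements $g_v,g_c\in\wh{G'}$ such that
\begin{enumerate}[label=(P\arabic*),leftmargin=3.5em]
\item $\Phi(m_\alpha)=g_v^{-1}m_{f\alpha}\,g_v$ for each half-edge $\alpha$ at a vertex~$v$;
\item $\Phi(t_\alpha)\in g_v^{-1}\,\ol{\gen{m_{f\alpha}}}\,t_{f\alpha}\,g_w$ if moreover the edge of~$\alpha$ is essential and has its other end at~$w$;
\item $\Phi(m_c)=g_c^{-1}m_{fc}\,g_c$ and $\Phi(\ol{P_c})=g_c^{-1}\ol{P_{fc}}\,g_c$ for each circle~$c$.
\end{enumerate}
\end{definition}

By (P1), $f$ matches the trivial edges. Since $f$ preserves inputs, on each connected component it either preserves or reverses the directions of all edges.

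\subsection*{Admissible quotients}

Let $G$ now be the group of a core~$\Delta$. Using move RV, arrange that the two edges of each bigon are in the same left-right order at both ends. Call a finite quotient $F$ of~$G$ \textit{admissible} if the following hold in~$F$:
\begin{enumerate}[label=(\roman*)]
\item at each vertex with three essential edges, the two input meridians generate cyclic subgroups with trivial intersection;
\item $t_at_b^{-1}\notin\gen{m_a}\gen{m_b}$ for each bigon $\{a,b\}$;
\item $t_c\notin\gen{m_c}$ for each circle $c$ which is not a split unknot.
\end{enumerate}

\begin{lemma}\label{L:adm}
Every finite quotient of~$G$ factors through an admissible one.
\end{lemma}

\begin{proof}
Let $S\subset\partial M$ be some $\Pi_v$ or a meridional annulus. Then the image of $\pi_1S$ is closed in the profinite topology of~$G$. Indeed, if $S$ is incompressible, this image is the equalizer of the two inclusions of~$G$ into the group of the double of~$M$ along~$S$, and that group is residually finite. (This is the trick of Long--Niblo \cite{LN}.) Otherwise the image is trivial, or is that of an incompressible annulus.

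If $t_c\in\gen{m_c}$ in~$G$, then $c$ is a split unknot by Dehn's lemma. As $\gen{m_c}$ is closed, (iii) holds in all sufficiently large quotients.

Suppose that (ii) fails in every finite quotient, for a bigon from $v$ to~$w$. Then $t_a=m_a^ig$ and $t_b=m_b^jg$ with $i,j\in\Zh$ and $g\in\wh G$. The group $G_w$ is generated by $g^{-1}m_ag$ and $g^{-1}m_bg$. As $G_v$ and $G_w$ are closed, we get $k=t_at_b^{-1}\in G_v$ and $t_b^{-1}t_a\in G_w$. The first membership gives $t_bG_wt_b^{-1}=\gen{k^{-1}m_ak,\,m_b}\subseteq G_v$, and the second gives $t_b^{-1}G_vt_b\subseteq G_w$. So $k^{-1}m_ak$ and $m_b$ generate~$G_v$. Now $G_v$ is either $\gen{m_a}$, or free on $m_a,m_b$. In both cases $k\in\gen{m_a}\gen{m_b}$; in the second, this is read off from the reduced word for~$k$. Hence $m_a^rt_a(m_b^st_b)^{-1}=1$ for some integers $r,s$. This element is represented by a simple closed curve on~$\partial M$ parallel to $a\cup b$. By Dehn's lemma the bigon is trivial, a contradiction. So (ii) also holds in all sufficiently large quotients.

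Let $F_0$ be a finite quotient satisfying (ii) and~(iii), and $n\ge4$ a multiple of its order. Delete the trivial edges of~$\Delta$, which does not change~$G$. Remove from~$S^3$ an open ball around each remaining $3$-valent vertex, and make the rest of the graph a singular locus of order~$n$. The resulting orbifold contains no bad $2$-suborbifold, since no sphere meets its singular locus exactly once. It is therefore the quotient of a compact $3$-manifold by a finite group \cite{BLP}. So its fundamental group, a quotient of~$G$, is residually finite, and the nontrivial meridians have order~$n$ in it. Its boundary components are turnovers, which are incompressible and hence $\pi_1$-injective \cite[Chapter~3]{BMP}. In the $(n,n,n)$ triangle group, two standard generators generate subgroups with trivial intersection. Thus $G$ has a finite quotient $F_1$ satisfying~(i), in which all nontrivial meridians have order~$n$. The image of~$G$ in $F_0\times F_1$ is admissible.
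\end{proof}

\subsection*{Model qualgebras}

Take a graph $\Gamma$ in normal form, with core~$\Delta$, and an admissible quotient~$F$. To each strand~$c$ we attach a transitive right $F$-set $X_c$ with an equivariant map $\partial:X_c\to F$, where $F$ acts on itself by conjugation.
\begin{itemize}
\item For an edge or circle $c$ of~$\Delta$, put $X_c=P_c\backslash F$ and $\partial(P_cg)=g^{-1}m_cg$. Here $P_c=\gen{m_c}$ for an essential edge, $P_c=F$ for a trivial edge, and $P_c$ is as above for a circle.
\item For a bead on~$c$ with sides $a,b$, let $X_b$ be a point with $\partial=1$. Let $X_a$ be a copy of $X_c$, unless $c$ is a circle, in which case $X_a=\gen{m_c}\backslash F$. In both cases there is a projection $X_a\to X_c$, which defines $\partial$ on~$X_a$.
\end{itemize}
Note that $x\cdot\partial x=x$ always. Put
\[
Q_F=F\sqcup\bigsqcup_cX_c,\qquad \partial|_F=\mathrm{id},\qquad x\lhd y=x\cdot\partial y .
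\]
This is a quandle. Color the first arc of each edge of~$\Delta$, and the chosen arc of each circle, by the base coset, and propagate through the crossings. Then $\partial$ takes the color of each arc to its Wirtinger meridian. For a bead, color $b$ by the point and $a$ by a lift of the color on which the bead sits. Call this labeling~$\C$.

Let a relation~$r$ have input colors $x,y$ and output color~$z$. Then $\partial x\,\partial y=\partial z$. Let $R_r\subset Q_F^3$ be the union of the $F$-orbits of $(x,y,z)$ and $(y,x\lhd y,z)$, and let $D_r\subset Q_F^2$ be its projection to the first two coordinates. We need three properties.
\begin{itemize}
\item $R_r$ is invariant under $(x,y,z)\mapsto(y,x\lhd y,z)$, because the square of this map acts on each of its triples as $\partial z$ does.
\item $R_r$ is the graph of a function on~$D_r$. Since the inputs are distinct strands, this amounts to saying that an element of~$F$ fixing $x$ and~$y$ fixes~$z$. That is clear for a bead, or if the output is a trivial edge. If the output is essential and one input is trivial, the other input and the output have the same stabilizer. The remaining case follows from~(i).
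\item The sets $D_r$ are pairwise disjoint. Two relations with the same input strands are the ends of a bigon $\{a,b\}$ of~$\Delta$. Their input pairs are $(x,y)$ and $(x\cdot t_a,\,y\cdot t_b)$, which lie in different orbits by~(ii).
\end{itemize}
So we may define
\[
x\op y=\begin{cases}z&\text{if $(x,y,z)\in R_r$ for some $r$},\\ \partial x\,\partial y\in F&\text{otherwise.}\end{cases}
\]
This operation is equivariant, satisfies $\partial(x\op y)=\partial x\,\partial y$, and is invariant under $(x,y)\mapsto(y,x\lhd y)$. These are Axioms RVI, RIV and RV respectively. Thus $Q_F$ is a finite qualgebra and $\C$ is a $Q_F$-coloring of~$\Gamma$. The indicator function $\lambda_r$ of $D_r$ is a vertex cocycle.

\subsection*{From colorings to peripheral isomorphisms}

\begin{proposition}\label{P:transfer}
Let $\Gamma$ and $\Gamma'$ be in normal form and have the same counting invariants. After some moves RV on the diagrams, there is a peripheral isomorphism $(f,\Phi)$ from the core $\Delta'$ to the core~$\Delta$. Moreover, $f$ extends to bijections of strands and of relations which respect inputs and outputs. If the weight invariants for vertex cocycles also agree, $f$ can be chosen to preserve the directions of all edges.
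\end{proposition}

\begin{proof}
Fix an admissible~$F$, write $Q=Q_F$, and let $\C'$ be the partner of~$\C$. The colors along a strand of~$\Gamma'$ lie in one $F$-orbit. Say that $\C'$ \textit{meets} a strand $c$ of~$\Gamma$ if it colors some strand in~$X_c$. Say that it \textit{uses}~$r$ if the input colors of some relation of~$\Gamma'$ lie in~$D_r$.

\textit{Step 1: free strands.} Call a strand \textit{free} if it is not the output of any relation. The qualgebra $\{0,1\}$ with $x\lhd y=x$ and $x\op y=0$ gives $2^i$ colorings, where $i$ is the number of free strands. So $i$ is the same for $\Gamma$ and~$\Gamma'$. If $c$ is free, no product lies in~$X_c$. Hence $Q\setminus X_c$ is a sub-qualgebra, to which $\C$ does not lift. So $\C'$ meets~$c$, necessarily on a free strand. This accounts for all free strands of~$\Gamma'$. It follows that if $\C'$ meets a non-free strand~$c$, then it uses a relation with output~$c$.

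\textit{Step 2: vertices.} For a vertex $v$ of~$\Delta$, make $Q\times\ZZ/2$ a qualgebra by
\[
(x,s)\lhd(y,s')=(x\lhd y,\,s),\qquad (x,s)\op(y,s')=(x\op y,\ s+s'+\lambda_v(x,y)).
\]
In a lift of~$\C$ the second coordinate would be constant along edges, and adding the equations at all vertices of~$\Delta$ would give $0=1$. So $\C$ does not lift. If no vertex of~$\Delta'$ used~$v$, then $\C'$ would lift: take second coordinate~$0$ on~$\Delta'$, and solve the equations at the beads from the outermost inwards. Hence $v$ is used at a vertex of~$\Delta'$.

\textit{Step 3: beads.} We show, from the outermost beads inwards, that every bead~$r$ is used. Let it sit on~$c$.

Suppose that $c$ is also the output of another relation. Take $Q\times\ZZ/2$ with $\lhd$ as above and with $(x,s)\op(y,s')=(x\op y,\lambda_r(x,y))$. A lift of~$\C$ would give $c$ both second coordinates $0$ and~$1$, so there is none. If $r$ were not used, $\C'$ would lift with second coordinate~$0$.

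Otherwise $r$ is the only relation with output~$c$, and by Step~1 it suffices to show that $\C'$ meets~$c$. This follows from Step~2 if $c$ is an edge of~$\Delta$, and from the induction hypothesis if $c$ is a side of a bead. If $c$ is a circle, it is not a split unknot, because $\Gamma$ is in normal form. Replace $X_c$ by $\gen{m_c}\backslash F$ in the construction of~$Q$, and lift $R_r$ accordingly. This gives a qualgebra $Q^+\to Q$ which is bijective over $Q\setminus X_c$. By~(iii), $t_c$ fixes no lift of the base coset, so $\C$ does not lift. Hence $\C'$ does not lift, and so it meets~$c$.

\textit{Step 4: the map $f$.} We have shown that $\C'$ uses every relation and meets every strand. So $\Gamma'$ has at least as many strands, relations and core vertices as~$\Gamma$. By symmetry the numbers are equal. Thus $\C'$ defines bijections from the strands and relations of~$\Gamma'$ to those of~$\Gamma$. They respect inputs and outputs, and take core vertices to core vertices. In particular they give an isomorphism $f:\Delta'\to\Delta$. The $\lambda_v$-weight of~$\C$ is $1$ for an unzip~$v$ and $-1$ for a zip, and similarly for $\C'$ and $f^{-1}(v)$. So if partners have equal weights, $f$ preserves directions.

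\textit{Step 5: the map $\Phi$.} There are finitely many possible bijections, so one choice occurs for a cofinal family of admissible~$F$. Use moves RV on~$\Delta'$ to make $f$ preserve the left-right order of inputs. The coloring $\partial\C'$ of~$\Delta'$ is a homomorphism $\rho:G'\to F$. On the sides of a bead, $\partial\C'$ takes the value~$1$ and the value on which the bead sits. So all colors of~$\C'$ lie in the sub-qualgebra $\partial^{-1}(\rho(G'))$. Then so do those of~$\C$, and $\rho$ is onto.

The colors of $\C'$ at a vertex~$v$ of $\Delta'$ are those of~$\C$ at~$fv$, translated by some $g_v\in F$. Applying $\partial$ gives (P1) for~$\rho$. Passing along an edge from a half-edge $\alpha$ translates the color of~$\C'$ by $\rho(t_\alpha)$, and that of~$\C$ by $t_{f\alpha}$. On an essential edge the color of~$\C$ at $f\alpha$ has stabilizer $\gen{m_{f\alpha}}$, which gives~(P2). The color of the chosen arc of a circle~$c$ is fixed by $\rho(P_c)$. This gives (P3), with an inclusion in place of the second equality.

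For each $F$ the tuples $(\rho,(g_v),(g_c))$ with these properties form a finite set, and the properties pass to quotients of~$F$. By compactness there is a surjection $\Phi:\wh{G'}\to\wh G$ with the same properties. By symmetry there is one in the other direction. Finitely generated profinite groups are Hopfian, so both are isomorphisms. Finally, divide each group by the intersection of its open subgroups of index at most~$n$, and add up the orders of the images of all the~$P_c$. The two isomorphisms give opposite inequalities between these sums. So the inclusions in (P3) are equalities.
\end{proof}

\section{Peripheral isomorphisms and link exteriors}\label{S:links}

Let $N$ be the exterior of a non-split link with non-abelian group. It is irreducible, with incompressible boundary. Its JSJ graph is a tree. Each JSJ piece is hyperbolic, or Seifert fibered over a planar orbifold of negative Euler characteristic. The fibers of adjacent Seifert pieces have different slopes. For a torus~$T$, write $P_T$ for its group. The closures in $\wh{\pi_1N}$ of the groups of pieces and tori are their profinite completions; in particular $\ol{P_T}=H_1(T;\Zh)$. We use the following results.

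\begin{enumerate}[label=(F\arabic*),leftmargin=3.5em]
\item (Xu \cite[Proposition~16.3]{Xu2}, as stated in \cite{BS}.) Every isomorphism between the profinite completions of the groups of two cusped finite-volume orientable hyperbolic $3$-manifolds is induced, up to an inner automorphism, by an isomorphism of the groups. By Mostow--Prasad rigidity it is then induced by a homeomorphism.
\item (\cite{WZ2,Wi2}; see \cite[Theorem~5.5]{Xu1}.) An isomorphism $\Phi:\wh{\pi_1N}\to\wh{\pi_1N'}$ induces an isomorphism $Y\mapsto Y'$, $T\mapsto T'$ of JSJ graphs which preserves the type of each piece. Followed by suitable conjugations, $\Phi$ restricts to isomorphisms $\Phi_Y:\wh{\pi_1Y}\to\wh{\pi_1Y'}$ and $\psi_T:\ol{P_T}\to\ol{P_{T'}}$. For $T\subset\partial Y$, the restriction of $\Phi_Y$ to $\ol{P_T}$ is $\psi_T$ up to conjugation in $\wh{\pi_1Y'}$.
\item (\cite[Lemma~4.5]{WZ1}.) For a hyperbolic piece~$Y$, the closures of the cusp groups form a malnormal family in $\wh{\pi_1Y}$.
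\end{enumerate}

We shall often use that a rational number lying in~$\Zh$ is an integer. In particular, a unit of $\Zh$ with a non-zero rational multiple in~$\QQ$ equals $\pm1$. Determinants on tori are computed with boundary orientations.

\begin{proposition}\label{P:links}
Let $N$ and $N'$ be as above, with a bijection $T\mapsto T'$ of their boundary tori, and non-zero classes $s_T\in H_1(T)$, $s_{T'}\in H_1(T')$. Let $\Phi:\wh{\pi_1N}\to\wh{\pi_1N'}$ be an isomorphism. Suppose that for each~$T$, some conjugate of $\Phi$ restricts to an isomorphism $\psi_T:\ol{P_T}\to\ol{P_{T'}}$ with $\psi_T(s_T)=s_{T'}$. Suppose also that $N$ has a hyperbolic piece, or that all the classes $s_T,s_{T'}$ are meridians.

Then there is a homeomorphism $h:N\to N'$ with $h(T)=T'$, $h_*(s_T)=s_{T'}$ and $\deg h=\det\psi_T$ for all~$T$. On the group of each hyperbolic piece, $h_*$ is conjugate to~$\Phi$, and $h_*=\psi_T$ on each boundary torus of such a piece.
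\end{proposition}

\begin{proof}
\textit{Boundary tori.} Within the completed group of a piece, the closure of one boundary group is never conjugate into that of another. For a hyperbolic piece this is~(F3). For a Seifert piece, kill the second boundary group; the first survives in the resulting free product of cyclic groups, hence in a finite quotient. A subgroup fixing two vertices of the profinite Bass--Serre tree fixes an edge at each of them \cite{Ri}. So for $T'\subset\partial N'$, the group $\ol{P_{T'}}$ fixes just one vertex. Consequently, a torus $T\subset\partial N$ lying in~$Y$ has $T'\subset Y'$, and the last sentence of (F2) holds for it too.

\textit{Hyperbolic pieces.} By (F1), $\Phi_Y$ is induced by a homeomorphism $h_Y$ up to conjugation. By (F3), $h_Y$ takes each $T\subset\partial Y$ to $T'$ and induces $\psi_T$ on it. Thus $\psi_T$ is integral, and $\det\psi_T=\deg h_Y$.

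\textit{Seifert pieces.} This computation is in the spirit of \cite{Wi1,Xu1}. Write
\[
\pi_1Y=\gen{\,z,\ x_1,\dots,x_k,\ c_1,\dots,c_l\mid z\text{ central},\ \ x_j^{p_j}z^{q_j}=1,\ \ x_1\cdots x_kc_1\cdots c_l=1\,},
\]
where $(c_i,z)$ is a positive basis of the $i$th boundary torus. Use primes for~$Y'$. The quotient $\wh{\pi_1Y}/\ol{\gen z}$ is a nontrivial free profinite product of the groups $\gen{x_j}\cong\ZZ/p_j$ and of $l-1$ copies of~$\Zh$. It has trivial center, and its finite subgroups are conjugate into the finite factors \cite{RZ,Ri}. Therefore $\Phi_Y(z)=z'^{\nu}$ with $\nu\in\Zh^\times$. After renumbering, $p_j=p_j'$, and modulo the center $\Phi_Y(x_j)$ is conjugate to some $x_j'^{u_j}$. Also $\psi(c_i)=\mu_ic_i'+b_iz'$ with $\mu_i\in\Zh^\times$ and $b_i\in\Zh$.

Abelianize the image of the last relation modulo the center. This shows that $\sum u_jx_j'+\sum\mu_ic_i'$ is a multiple of $\sum x_j'+\sum c_i'$ in $\bigoplus\ZZ/p_j\oplus\Zh^l$. So all $\mu_i$ equal one unit~$\mu$, and $u_j\equiv\mu\pmod{p_j}$. Hence $\Phi_Y(x_j)$ is conjugate to $x_j'^{\mu}z'^{a_j}$ for some $a_j\in\Zh$. Since $z'$ has infinite order in $H_1(Y')$, the relations give
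\begin{equation}\label{E:seif}
a_jp_j+\nu q_j=\mu q_j',\qquad \sum a_j+\sum b_i=0 .
\end{equation}
On the $i$th boundary torus,
\begin{equation}\label{E:psi}
\psi(\alpha c_i+\beta z)=\mu\alpha\,c_i'+(b_i\alpha+\nu\beta)\,z',\qquad\det\psi=\mu\nu .
\end{equation}

\textit{The determinant.} In both kinds of piece, all boundary tori have the same determinant. So $\kappa=\det\psi_T$ is independent of~$T$. If there is a hyperbolic piece, then $\kappa=\pm1$. The other case is covered by the following lemma, proved in Appendix~\ref{A:kappa}.

\begin{lemma}\label{L:kappa}
If all pieces are Seifert fibered and all the classes $s_T,s_{T'}$ are meridians, then $\kappa=\pm1$.
\end{lemma}

\textit{Gluing.} Suppose that on a boundary torus of a Seifert piece, $\psi$ takes a non-zero integral class to an integral class. By~\eqref{E:psi}, one of $\mu,\nu$ is $\pm1$, hence both are. If the class is not a multiple of~$z$, then moreover $b_i\in\ZZ$. Start at~$\partial N$ with the classes~$s_T$ and move through the tree, using the fiber of each Seifert piece as the class for its neighbors. We find that $\mu,\nu=\pm1$ in every Seifert piece, and that $\psi_T$ is integral on every JSJ torus. By~\eqref{E:seif}, all $a_j$ are integers.

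A non-integral $b_i$ can occur only on a torus $T\subset\partial N$ where $s_T$ is a multiple of~$z$. In each piece the sum of these $b_i$ is an integer, by~\eqref{E:seif}. Replace them by integers with the same sum. This changes neither $\psi_T(s_T)$ nor $\det\psi_T$.

Remove the exceptional fibers from a Seifert piece, leaving a product of a planar surface with~$S^1$. Map it to its counterpart with degree $\mu$ on the base and $\nu$ on the fiber, twisting by a map from the base to $S^1$ with boundary degrees $a_j,b_i$. The twist exists because these degrees sum to zero. By~\eqref{E:seif}, the slope $p_jx_j+q_jz$ goes to $\mu(p_jx_j'+q_j'z')$, so the map extends to a homeomorphism $h_Y:Y\to Y'$. On each JSJ torus the two adjacent homeomorphisms induce~$\psi_T$, so they are isotopic there. They glue to the required~$h$.
\end{proof}

\section{Peripheral isomorphisms and knotted $3$-valent graphs}\label{S:graphs}

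\begin{proposition}\label{P:graphs}
Let $(f,\Phi)$ be a peripheral isomorphism between well-oriented graphs $\Gamma$ and~$\Gamma'$. Then $f$ is induced by an orientation-respecting isotopy, after applying (M1) to some split components of~$\Gamma$. A split component with vertices is affected exactly when $f$ reverses the directions of its edges.
\end{proposition}

\subsection*{Reduction to blocks}

Delete the trivial edges of~$\Gamma$, and the vertices which become isolated. The group is unchanged, and the remaining vertices have valence $2$ or~$3$. Call the split components of this graph the \textit{blocks} of~$\Gamma$. The group $G$ is the free product of the groups $G_B$ of the blocks, so no meridian is trivial in~$G_B$.

\begin{lemma}\label{L:blocks}
The map $f$ takes each block $B$ to a block~$B'$, and $\Phi$ induces an isomorphism $\wh{G_B}\to\wh{G_{B'}}$ satisfying (P1)--(P3).
\end{lemma}

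\begin{proof}
Put $B'=f(B)$. Killing the meridians outside $B$ and~$B'$ gives the required isomorphism. Suppose that $B'$ has $k$ split components. Their exteriors are irreducible with non-empty boundary, hence aspherical. By Alexander duality,
\[
\dim H^2(G_{B'};\ZZ/2)=b_0(B')-k,\qquad \dim H^2(G_B;\ZZ/2)=b_0(B)-1.
\]
Groups of compact $3$-manifolds are good in the sense of Serre \cite{AFW}, so these dimensions depend only on the profinite completions. Hence $k=1$, and $B'$ lies in a block. The same argument for $f^{-1}$ shows that it is a whole block.
\end{proof}

\begin{lemma}\label{L:oneblock}
For each block~$B$ there is a homeomorphism $(S^3,B)\to(S^3,B')$ which induces~$f$ and takes oriented meridians to oriented meridians.
\end{lemma}

We prove this in the next subsection. Let us first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{P:graphs}]
A trivial edge~$e$ is cut into two pendant arcs by a sphere meeting the graph once. Retract each arc towards its vertex. This shows that $\Gamma$ is obtained from $\Gamma\setminus e$ as follows: attach a short whisker at each end of~$e$, and take the connected sum of the two split components concerned at the tips of the whiskers. A short whisker at a point of valence at most~$2$ is unique up to isotopy. So the labeled isotopy class of $\Gamma\setminus e$ determines that of~$\Gamma$. By induction, $\Gamma$ is determined by its abstract graph and the labeled isotopy classes of its blocks. Its split components consist of blocks joined by trivial edges.

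The homeomorphism of Lemma~\ref{L:oneblock} either preserves the orientation of~$S^3$ and all directions on~$B$, or reverses all of them. The behavior of~$f$ on directions is also constant on each connected component of~$\Gamma$. So it is the same for all blocks and edges of a split component. Apply (M1) to the split components where directions are reversed. Now $f$ is realized on each block by an orientation-preserving homeomorphism of~$S^3$, hence by an isotopy. The first paragraph completes the proof.
\end{proof}

\subsection*{Encoding a block by a link}

\begin{proof}[Proof of Lemma~\ref{L:oneblock}]
Erase the vertices of valence~$2$, remembering them as marked points. Conditions (P1) and (P2) pass to the concatenated edges. For a circle with marked points they give~(P3), and more: $\Phi$ takes its longitude to the longitude in the direction prescribed by~$f$, up to a $\Zh$-power of the meridian. So a homeomorphism preserving the oriented meridian traverses such a circle correctly if it has the same determinant as~$\Phi$ on its torus. The marked points can then be matched by sliding them along the graph.

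Suppose that $B$ is a link. If $G_B$ is abelian, then $B$ and $B'$ are both unknots or both Hopf links. An unknot admits a meridian-preserving homeomorphism in either direction. For Hopf links, $\Phi$ is determined by the meridians and is induced by a homeomorphism. If $G_B$ is not abelian, apply Proposition~\ref{P:links} to the meridians and extend over the solid tori.

From now on $B$ has a vertex. Its exterior $M$ is irreducible, and $\Pi=\bigcup\Pi_v$ is incompressible in~$M$.

\textit{Step 1: the link.} Let $K$ be a connected component of~$B$ with vertices, and $V_K$ its handlebody neighborhood. The automorphisms of the abstract graph~$K$ form a finite group acting faithfully on $H_1(K)$. So some homology class has trivial stabilizer. By a theorem of R.Myers \cite{My}, it is represented by a knot $J_K\subset V_K$ whose exterior $W_K$ is irreducible and boundary-irreducible, with every incompressible annulus or torus boundary-parallel. Put $W=\bigsqcup W_K$ and
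\[
N=M\cup_\Pi W .
\]
This is the exterior of the link formed by the knots~$J_K$, the circles of~$B$, and one meridian curve for each edge~$e$. Let $T_K$ be the boundary torus around~$J_K$. The torus $T_e$ around the meridian curve consists of two copies of~$A_e$, one in~$M$ and one in~$W$. The manifold $N$ is irreducible and has non-abelian group.

Choose homeomorphisms $V_K\to V_{fK}$ which induce~$f$ and send the standard loops $m_\alpha$ of each pair of pants to the loops~$m_{f\alpha}$. Transport the knots~$J_K$ by them. This gives a link exterior $N'=M'\cup W'$, with $W'$ identified with~$W$.

The group $\pi_1N$ is generated by $G_B$, the groups $\pi_1W_K$, and letters~$s_v$. Conjugation by $s_v$ identifies the two copies of $\pi_1\Pi_v$, and $s_{v(K)}=1$ for one chosen vertex $v(K)$ of each~$K$. Write $g_K=g_{v(K)}$, and extend $\Phi$ by
\[
u\mapsto g_K^{-1}ug_K\quad(u\in\pi_1W_K),\qquad s_v\mapsto g_v^{-1}s_{fv}\,g_K\quad(v\in K).
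\]
By (P1) this defines a homomorphism $\Phi:\wh{\pi_1N}\to\wh{\pi_1N'}$, and the same construction gives its inverse. Let $e$ have a half-edge $\alpha$ at~$v$ and its other end at~$w$. The group of $T_e$ is generated by $m_\alpha$ and $t_\alpha s_wus_v^{-1}$, for a suitable $u\in\pi_1W_K$. By (P1) and (P2), these go to the $g_v$-conjugates of the corresponding generators for $T_{fe}$, the second one multiplied by a $\Zh$-power of~$m_{f\alpha}$. Thus $\Phi$ respects all boundary tori and preserves the meridians of~$B$. On $T_K$ it is the identity.

\textit{Step 2: the JSJ tori.} Isotope the union $\mathcal T$ of JSJ tori of~$N$ to meet $\Pi$ transversely in as few curves as possible. These curves are essential, hence parallel to boundary curves of~$\Pi$. Each component of $\mathcal T\cap W$ is boundary-parallel in~$W$, so it is not a torus. It is an annulus, and by minimality it is not parallel into~$\Pi$. The cores of the annuli~$A_e$ are pairwise non-parallel in $\partial V_K$, so it is parallel to a single~$A_e$.

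Removing these regions of parallelism from~$W_K$ leaves a copy $W_K^0$ of~$W_K$ inside one piece~$H_K$. This piece is hyperbolic. Otherwise its fiber would lie in $\pi_1T_K$ and be central in $\pi_1W_K$, which has trivial center by Thurston's hyperbolization theorem.

The tori cut each $\Pi_v$ into a central pair of pants $\Pi_v^0\subset H_K$ and some annuli. By minimality each of these annuli is essential in its piece. That piece is therefore Seifert fibered, with the core of the annulus as a fiber. Two consecutive annuli would give adjacent pieces with the same fiber. So for each~$e$, at most one annulus $A_e^0$ of $\mathcal T\cap W$ is parallel to~$A_e$. It exists exactly when $T_e$ lies in a Seifert piece~$S$. In that case the region $C_e\subset W$ between $A_e$ and $A_e^0$ is, after isotopy, the preimage of a band in the base orbifold of~$S$. The band avoids the cone points, and joins the boundary circle of~$T_e$ to a JSJ boundary circle. All this holds for $N'$ as well.

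Since $N$ has a hyperbolic piece, Proposition~\ref{P:links} gives a homeomorphism $h:N\to N'$. We modify it so that it takes $W$ to~$W'$.

\textit{Step 3: the hyperbolic pieces.} We have $h(H_K)=H_{fK}$, because $h(T_K)=T_{fK}$. We may assume that $h$ is an isometry on the interiors of these pieces. By C.Adams' theorem \cite{Ad}, each $\Pi_v^0$ is isotopic to an embedded totally geodesic thrice-punctured sphere~$\Sigma_v$.

Let $\gamma_v=m_\alpha m_\beta^{-1}$, where $\alpha,\beta$ are the inputs of~$v$. Its geodesic representative is a figure-eight curve on~$\Sigma_v$. By~(P1), $h_*(\gamma_v)$ is conjugate to $\gamma_{fv}$ in $\wh{\pi_1N'}$. Groups of compact orientable $3$-manifolds are conjugacy separable \cite{HWZ}, so the two elements are conjugate in $\pi_1N'$. As $\gamma_{fv}$ is not peripheral in~$H_{fK}$, they are conjugate in $\pi_1H_{fK}$. Thus $h(\Sigma_v)$ and $\Sigma_{fv}$ contain the same figure-eight geodesic. Its two branches at the double point span the tangent plane of each surface. Hence $h(\Sigma_v)=\Sigma_{fv}$.

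The surfaces $\Pi_v^0$ are disjoint, so the $\Sigma_v$ are pairwise disjoint or equal. The $\Pi_v^0$ can be isotoped simultaneously to small push-offs of the~$\Sigma_v$ \cite{Wa}. Thus, up to isotopy, $W_K^0$ is the component containing~$T_K$ of the complement in $H_K$ of a thin neighborhood of the~$\Sigma_v$. After an isotopy, therefore, $h(W_K^0)=W_{fK}^0$ for all~$K$, with pants going to pants.

Identify both manifolds with~$W_K$. Since $h$ induces the identity on $H_1(T_K)$, it extends to a homeomorphism of~$V_K$ which fixes the class of~$J_K$ and permutes the meridian curves of the edges. The induced automorphism of~$K$ fixes this class, so it is the identity. In other words, $h$ matches the pants and their boundary curves as $f$ prescribes. In particular $h(A_e^0)=A_{fe}^0$ whenever these annuli exist.

\textit{Step 4: the Seifert pieces.} In a Seifert piece $S'$ of~$N'$ we now have two systems of bands, those of the regions $h(C_e)$ and those of the regions~$C_{fe}$. Corresponding bands start at the same arc of a JSJ boundary circle, and end at the circle of~$T_{fe}$. Each such circle is used by exactly one band of a system. Cutting along either system thus leaves a connected planar orbifold, with the same cone points and the same boundary pattern. So some orientation-preserving homeomorphism of the base takes one system to the other, preserves every boundary circle, and is the identity near the cone points and the JSJ circles. It lifts to a fiber-preserving homeomorphism of $S'$ which is the identity on the JSJ tori. Compose $h$ with these lifts.

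Now $h(W)=W'$, so $h(M)=M'$. On~$\partial M$, the map $h$ matches pants, annuli and tori according to~$f$, and it preserves oriented meridians. On the torus of each circle it has the same determinant as~$\Phi$. Extending over the neighborhood of~$B$ gives the required homeomorphism.
\end{proof}

\section{Classification of graphs by their colorings}\label{S:class}

\subsection*{Well-oriented graphs and links}

\begin{proof}[Proof of Theorem~\ref{T:or} and Corollary~\ref{C:links}]
The ``if'' parts are Lemma~\ref{L:moves}. Conversely, bring both graphs to normal form by~(M3), and apply Proposition~\ref{P:transfer}. By Proposition~\ref{P:graphs}, after some moves~(M1) the cores are isotopic by an isotopy inducing~$f$. The bijections of strands and beads show that corresponding edges and circles carry the same strings, up to the order of beads at each level and the order of the two sides of a bead. The former is changed by~(M2), and the latter by rotating the bead. This proves~(a). In~(b), $f$ preserves the directions of all edges, so (M1) is applied only to split components whose core is a link.

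A graph without trivial bigons is its own core and is in normal form, which gives the last assertion of the theorem. Links are such graphs, and their qualgebra colorings are just colorings by the underlying quandle. Since (M1) preserves quandle colorings, the corollary follows.
\end{proof}

\subsection*{Unoriented graphs}

\begin{lemma}\label{L:orient}
If no split component of an unoriented graph is a planar $\Theta$-curve, then the graph has a well-orientation without trivial bigons.
\end{lemma}

\begin{proof}
Take a connected component which has vertices and is not a $\Theta$-curve. Its double edges are pairwise disjoint; orient each as a directed cycle. Orient the remaining edges so that in-degree and out-degree differ by at most one at every vertex, using a decomposition into trails. This gives a well-orientation with no bigons.

In a $\Theta$-curve component with edges $a,b,c$, any two edges can be made the only bigon. If $a\cup b$ bounds a disc whose interior misses the graph, the component is the circle $a\cup c$ with a bigon inserted. If $a\cup c$ also bounds such a disc, that circle is a split unknot, so the component is a split planar $\Theta$-curve. Hence some choice of bigon is not trivial.
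\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:un}]
The ``if'' parts follow from Lemma~\ref{L:moves}, since reversing all directions in a split component permutes the well-orientations.

For the converse in~(a), each well-orientation~$o$ of~$\Gamma$ gives a function $Q\mapsto\#\Col_Q(\Gamma,o)$. It is multiplicative under direct products, and equals~$1$ on the one-point qualgebra. Distinct functions of this kind are linearly independent, by Dedekind's lemma. So $\Gamma$ and~$\Gamma'$ give the same set of functions. For~(b), argue in the same way with the weight invariants of pairs $(Q,\lambda)$, where $\lambda$ is a vertex cocycle and the product of two pairs is $(Q_1\times Q_2,\lambda_1+\lambda_2)$.

Let $\Gamma$ have $k$ split planar $\Theta$-curves. Replace each by a split $2$-component unlink to get a graph~$\Gamma_1$. Define $k'$ and $\Gamma_1'$ similarly. By~(M3) this does not change the sets of functions. Take a well-orientation $o$ of~$\Gamma_1$ without trivial bigons, and a well-orientation $o'$ of~$\Gamma_1'$ with the same function. By Proposition~\ref{P:transfer}, a normal form of $(\Gamma_1',o')$ has no beads, and has as many vertices as~$\Gamma_1$. So $\Gamma_1'$ has at least as many vertices as~$\Gamma_1$, and by symmetry exactly as many. Move (M3) removes vertices, so $(\Gamma_1',o')$ is already in normal form and has no beads.

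By Theorem~\ref{T:or}, $\Gamma_1'$ is obtained from~$\Gamma_1$ by mirroring split components. In case~(b), only split components without vertices are mirrored. These are unknots, so $\Gamma_1$ and $\Gamma_1'$ are isotopic.

The one-point qualgebra counts well-orientations. A $\Theta$-curve has six and the unlink has four. As $\Gamma_1$ and $\Gamma_1'$ have equally many, we get $(3/2)^k=(3/2)^{k'}$, so $k=k'$. Restoring the $\Theta$-curves completes the proof.
\end{proof}

\subsection*{Two products}

It is remarked in \cite{Le} that zip and unzip vertices could be colored with different operations. This variation removes the ambiguity caused by beads, and needs no cocycles.

\begin{proposition}
Consider finite quandles with two operations $\op_z$ and~$\op_u$, each making them qualgebras. Use $\op_z$ at zips and $\op_u$ at unzips. The resulting counting invariants classify, up to isotopy, all well-oriented graphs in which every split component has a vertex.
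\end{proposition}

\begin{proof}
The first part of Lemma~\ref{L:match} holds for these structures with the same proof. In Section~\ref{S:model}, take $\Delta=\Gamma$, with no beads. Let the sets $R_v$ define $\op_z$ for zips~$v$, and $\op_u$ for unzips. Two vertices of the same type never have the same inputs, so condition~(ii) is not needed. It was the only condition in Lemma~\ref{L:adm} requiring the absence of trivial bigons.

In Step~2 of Proposition~\ref{P:transfer}, add $\lambda_v$ only to the operation of the type of~$v$. This shows that $v$ is used by a vertex of the same type. Step~3 is vacuous, and the other steps are unchanged. We get a peripheral isomorphism which preserves the directions of all edges, and Proposition~\ref{P:graphs} applies.
\end{proof}

\section{Going further}\label{S:further}

Our arguments give no bound on the size of a qualgebra separating two given graphs. It would be interesting to have one in terms of crossing numbers.

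Theorem~\ref{T:or}(b) describes exactly what vertex cocycles see. General cocycles can see more only on split components which are links carrying strings, and there they can at most detect move~(M1). Example~\ref{E:trefoil} shows that they sometimes fail to do so. We do not know for which links they succeed.

Finally, the qualgebras $Q_F$ are in general not associative. Associative qualgebras give invariants of handlebody-knots \cite{CLY}, and one may ask whether the finite ones classify these. Our proof does not apply, since it relies on the meridians of the edges.

\appendix
\section{Proof of Lemma~\ref{L:kappa}}\label{A:kappa}

We keep the notation of Proposition~\ref{P:links}, with subscripts indicating the piece, and suppose that $\kappa\ne\pm1$. From this we shall build a rational $2$-cycle which is not null-homologous in~$S^3$.

\textit{Two types of pieces.} Let $Y$ and~$Z$ be adjacent. Apply~\eqref{E:psi} in~$Y$ to the fiber of~$Z$. This gives $\mu_Y\alpha=\nu_Z\alpha'$ with non-zero integers $\alpha,\alpha'$, so $\nu_Z=\pm\mu_Y$. Apply it also to a meridian of the link lying in~$Y$. This gives $\nu_Y=\pm1$ if the meridian is a fiber, and $\mu_Y=\pm1$ otherwise. Since $\mu\nu=\kappa$, every piece is of exactly one of two types:
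\[
\text{type A:}\ \ \mu=\pm1,\ \nu=\pm\kappa;\qquad\qquad \text{type B:}\ \ \nu=\pm1,\ \mu=\pm\kappa .
\]
Adjacent pieces have different types. A meridian of the link is a fiber exactly when it lies in a piece of type~B.

\textit{Pieces of type A.} On the $i$th boundary torus of such a piece~$Y$, let $s_i=\alpha_ic_i+\beta_iz$ be the meridian of the link or the fiber of the adjacent piece. Then $\alpha_i\ne0$, and $\psi(s_i)$ is integral. By~\eqref{E:psi} and~\eqref{E:seif}, the numbers $b_i\alpha_i+\nu\beta_i$ and $a_jp_j+\nu q_j$ are integers, and $\sum a_j+\sum b_i=0$. Hence $\nu\varepsilon\in\QQ$, where
\[
\varepsilon=\sum_j\frac{q_j}{p_j}+\sum_i\frac{\beta_i}{\alpha_i}.
\]
As $\nu\ne\pm1$, we get $\varepsilon=0$. In $H_1(Y;\QQ)$ one has $\sum s_i/\alpha_i=\varepsilon z=0$. So $\sum s_i/\alpha_i$ bounds a rational $2$-chain $E_Y$ in~$Y$. It has intersection number $\pm1$ with a regular fiber.

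\textit{Pieces of type B.} Each of these meets at least one JSJ torus. Otherwise it would be all of~$N$, all meridians would be central, and $\pi_1N$ would be abelian. Call a piece of type~B \textit{inner} if it does not meet~$\partial N$. We claim that an inner piece~$Z$ meets at least two JSJ tori.

If not, $Z$ is a torus knot exterior, and its boundary $T$ bounds a solid torus $V\subset S^3$ containing the link. Let $m$ and $\ell$ generate the kernels of the maps from $H_1(T)$ to $H_1(V)$ and to $H_1(Z)$. The fiber of~$Z$ is $\pm(\ell+nm)$ with $n\ne0$. The same holds in~$N'$. The group $H_1(V;\Zh)$ is obtained from the homology of the pieces in~$V$ by identifying along JSJ tori and killing the meridians of the link. The maps $\Phi_Y$ respect this description. So $\psi_T(m)=um'$ and $\psi_T(\ell)=w\ell'$ for units $u,w\in\Zh^\times$. Since $\psi_T$ preserves the fiber up to sign, $w=\pm1$ and $un=\pm n'$. Hence $u=\pm1$ and $\kappa=\pm1$, a contradiction. This proves the claim.

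\textit{The cycle.} Let $n_A$, $n_B$ and $n_0$ be the numbers of pieces of type~A, of type~B, and of inner pieces. The JSJ tree has $n_A+n_B-1$ edges, and each has exactly one end of type~B. Therefore $n_A+n_B-1\ge n_B+n_0$, that is, $n_A>n_0$.

The boundary of a combination $\sum r_YE_Y$ consists of meridians of the link and of fibers of pieces of type~B. Since $n_A>n_0$, there is a non-zero rational combination for which the total coefficient of the fibers in each inner piece vanishes. In an inner piece, this part of the boundary then bounds. In any other piece of type~B, the fibers are homologous to a meridian of the link. Meridians bound discs in the neighborhood of the link. So $\sum r_YE_Y$ extends to a rational $2$-cycle in~$S^3$, without adding anything in the interior of a piece of type~A. For $r_Y\ne0$, this cycle has intersection number $\pm r_Y$ with a regular fiber of~$Y$. This is impossible in~$S^3$. \qed

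\end{document}
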